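# Return probabilities on non-amenable Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study simple random walk on the group $BS(p,q)$ with $2\le p<q$. Let $\rho$ be its spectral radius. We show that the correction to the exponential decay $\rho^n$ of the return probability depends on the arithmetic of $p$ and $q$. For a set of pairs of density one, we prove a local limit theorem with correction $Cn^{-3/2}$. When $p$ divides $q$, the correction is $\exp\{-\Theta(n^{1/3})\}$. On $BS(2,3)$ it is smaller than every power of $n$. In the last two cases it follows that the cogrowth series is not D-finite.

## 1. Introduction

For integers $2\le p<q$, consider the Baumslag–Solitar group
$$G=BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle .$$
Let $W_n$ be the number of words of length $n$ in $a^{\pm1},t^{\pm1}$ that represent the identity. Then $4^{-n}W_n$ is the return probability of simple random walk, and $W(x)=\sum W_nx^n$ is the *cogrowth series*. By Kesten (1959), the number $\lambda=4\rho=\lim W_{2n}^{1/2n}$ is the norm of the adjacency operator $\mathsf A$ of the Cayley graph. The local limit problem asks for the asymptotics of
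$$u_n=\lambda^{-n}W_n. \tag{1.1}$$

The behavior $u_{2n}\sim Cn^{-3/2}$ was established for finite range walks on free groups by Lalley (1993), and for symmetric ones on non-elementary hyperbolic groups by Gouëzel and Lalley (2013) and Gouëzel (2014). Dussaule (2020) extended it to spectrally non-degenerate walks on relatively hyperbolic groups. Other exponents occur on free products; see Woess (2000) and Dussaule et al. (2023). These results do not apply to $BS(p,q)$, in which $\langle a\rangle$ is infinite and commensurated.

On the solvable groups $BS(1,q)$ the return probability is $\exp\{-\Theta(n^{1/3})\}$; see Woess (2000, §15). In the non-amenable case, Dykema and Redelmeier (2010) obtained lower bounds for $\lambda$. Elder et al. (2014) derived functional equations for all $p,q$, solved them for $p=q$, and proved that $W$ is then D-finite. Further groups with D-finite cogrowth series were found by Aggarwal et al. (2026). For $2\le p<q$ the equations couple all scales $(q/p)^j$, and to our knowledge the asymptotics of (1.1) had not been determined for any such pair.

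We prove that both the free behavior and the solvable behavior occur in this family. The proofs study the linearization of the functional equations, which is a positive operator both on functions and on their Fourier coefficients. Its paths carry an integer label, and they have a level which performs a walk on $\mathbb Z$. If $p\nmid q$, a path with nonzero label loses a fixed fraction of its weight whenever its level leaves a certain interval. For large $p$ this forces the label back to zero, and the resulting renewal structure gives the exponent $3/2$. If $p\mid q$, a decomposition at the maximal level gives a stretched exponential instead.

Section 2 contains the notation and the main theorem. The regimes with superpolynomial correction are treated in Section 3, and the regime with exponent $3/2$ in Section 4. Section 5 gives the application to cogrowth series.

## 2. Asymptotics of the cogrowth sequence

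Put $R=1/\lambda\in[1/4,1/2]$ and $\Delta=q/p$. For $r\in\{p,q\}$, let $\bar r$ be the other element of $\{p,q\}$. The letters $C,c$ denote positive constants that may change from line to line. We write $\operatorname{spr}$ for the spectral radius of an operator.

Let $\mathscr A$ be the Banach algebra of functions $f(\theta)=\sum_m f[m]e^{2\pi im\theta}$ on $\mathbb T=\mathbb R/\mathbb Z$, with norm $\|f\|=\sum|f[m]|$. We write $\preceq$ for the coefficientwise order and $\le$ for the pointwise order. If $f\succeq0$, then $|f|\le f(0)=\|f\|$. Define
$$S_rf(\theta)=f(r\theta),\qquad E_rf(\theta)=\frac1r\sum_{r\varphi=\theta}f(\varphi).$$
Then $(E_rf)[m]=f[rm]$ and $E_r(f\,S_rf')=f'E_rf$. Elements of $\mathscr A^2$ are written $f=(f_p,f_q)$ and carry the sum norm. We put $\mathbf 1=(1,1)$, and denote the natural basis by $e_{m,r}$.

Given $x$ and $f\in\mathscr A^2$, a *local word* is a finite sequence of letters of the following kinds:

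- $a^{\pm1}$, with displacement $\pm1$ and weight $x$;
- for $r\in\{p,q\}$ and $m\in\mathbb Z$, an *$r$-letter* with displacement $rm$ and weight $x^2f_{\bar r}[m]$.

The position at which a letter is read is the sum of the preceding displacements. Counted by weight and total displacement, local words have generating function
$$g(x,f)=\big(1-2x\cos2\pi\theta-x^2S_pf_q-x^2S_qf_p\big)^{-1}.$$
Let $h_r(x,f)$ count those in which no $r$-letter is read at a position in $r\mathbb Z$. Define $\Psi_x(f)\in\mathscr A^2$ by $\Psi_x(f)_r=E_rh_r(x,f)$. These are power series in $(x,f)$ with nonnegative coefficients, analytic on $\{2|x|+|x|^2\|f\|<1\}$.

A word with value in $\langle a\rangle$ traces a closed path in the Bass–Serre tree $G/\langle a\rangle$. Its *depth* is the largest distance of this path from the base vertex. The word splits uniquely into letters $a^{\pm1}$ and subwords that leave the base vertex and return to it for the first time.

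One kind of subword is $t\omega t^{-1}$, where $\omega$ has value $a^{pm}$ and no letter $t^{-1}$ of $\omega$ follows a prefix with value in $\langle a^p\rangle$. This subword has value $a^{qm}$ and plays the role of a $q$-letter. Exchanging $(t,p,q)$ with $(t^{-1},q,p)$ gives the $p$-letters. By induction, $g(x,\Psi_x^k(0))[m]$ counts the words with value $a^m$ and depth at most $k$.

Let $w=w(x)=\lim_k\Psi_x^k(0)$, and abbreviate $g=g(x,w)$ and $h_r=h_r(x,w)$. Then $w=\Psi_x(w)$ and $W(x)=g[0]$. Splitting a local word at its first forbidden letter gives
$$h_r=g\,S_r\kappa,\qquad w_r=E_rh_r=\kappa E_rg,\qquad\text{where }\kappa=1-x^2w_pw_q. \tag{2.1}$$
These are the equations of Elder et al. (2014, Proposition 3.6).

The number of words of length $n$ with value in $\langle a\rangle$ equals $\lim_j j^{-1}\langle\mathsf A^n1_{F_j},1_{F_j}\rangle\le\lambda^n$, where $F_j=\{a,\dots,a^j\}$. Hence all these series converge in $\mathscr A$ for $x<R$. The automorphism $a\mapsto a^{-1}$ shows that they are even, and so real valued. Since $w_r\le w_r(0)$,
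$$1/g(\theta)\ge 1/g(0)+2x(1-\cos2\pi\theta). \tag{2.2}$$

**Lemma 2.1.** *The derivative $M=M_x=D\Psi_x(w)$ is given by*
$$(Mf)_r=x^2E_r\big(h_r^2\,S_{\bar r}f_r\big)+B_rf_{\bar r},\qquad B_r=x^2E_r\big((h_r-S_rw_r)^2\big). \tag{2.3}$$
*Any composable product $M_\omega$ of the four blocks of $M$ satisfies*
$$\|M_\omega e_{m,r}\|\le\|M_\omega e_{0,r}\|. \tag{2.4}$$
*In particular, $\|M^k\|\le\|M^k\mathbf 1\|$.*

*Proof.* Mark one letter of a local word counted by $E_rh_r$. The part before the mark is counted by $h_r$. So is the part after it, read in reverse order, because the word ends in $r\mathbb Z$. A marked $r$-letter must be read outside $r\mathbb Z$, which replaces $h_r$ by $h_r-S_rw_r$ in both parts. This gives (2.3).

Each block preserves both orders $\preceq$ and $\le$. Therefore $\|M_\omega e_{m,r}\|=(M_\omega e_{m,r})(0)\le(M_\omega e_{0,r})(0)$. ∎

**Lemma 2.2.** *For $0<x<R$ we have $\operatorname{spr}(M_x)<1$ and*
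$$w'(x)=\sum_{k\ge0}M_x^kb_x\succeq2x\sum_{k\ge0}M_x^k\mathbf 1,\qquad b_x=(\partial_x\Psi_x)(w). \tag{2.5}$$
*At $x=R$ the series $g$ converges in $\mathscr A$, we have $0<h_r\le g$, and $\operatorname{spr}(M_R)=1$. Moreover, with $\sigma=(x\kappa(0)g(0))^2$, for $x\le R$ we have*
$$\operatorname{spr}\begin{pmatrix}\sigma/p&B_p(0)\\B_q(0)&\sigma/q\end{pmatrix}\le1. \tag{2.6}$$

*Proof.* We have $w'=b_x+M_xw'$, and $b_x\succeq2x\mathbf 1$ because of the word $aa^{-1}$. Iterating shows that $\sum\|M_x^k\mathbf 1\|<\infty$. This gives $\operatorname{spr}(M_x)<1$ and (2.5). For $f\ge0$, the vector $(Mf)(0)$ dominates the matrix in (2.6) applied to $f(0)$. So (2.6) holds for $x<R$, and in particular $\sigma\le p$.

By (2.1),
$$1-\kappa(0)=\sigma\cdot\frac{E_pg(0)}{g(0)}\cdot\frac{E_qg(0)}{g(0)}.$$
Suppose that $g(0)\to\infty$ as $x\uparrow R$. By (2.2) the two ratios tend to $1/p$ and $1/q$, so $\limsup(1-\kappa(0))\le1/q$. Then $\sigma\to\infty$, a contradiction.

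Thus $g$ and $w$ converge in norm as $x\uparrow R$, and $2R+R^2\|w(R)\|<1$. The relations (2.1)–(2.4) and (2.6) persist at $R$. Since $w_r(0)\ge1$, we have $\kappa\ge\kappa(0)>0$. Then (2.1) gives $w_r>0$, $\kappa<1$ and $0<h_r\le g$.

If $\operatorname{spr}(M_R)<1$, the implicit function theorem continues $w$, and hence $W$, analytically through $R$. This contradicts Pringsheim's theorem.

For the opposite inequality, let $\iota$ exchange the two components and fix $\eta>0$. For $x$ near $R$, uniform convergence and $h_r>0$ give $M_Rf\le((1+\eta)M_x+\eta\iota)f$ for all $f\ge0$. Since $B_r[0]\ge x^4$, we also have $\iota\preceq CM_x$. Evaluating at $\theta=0$ gives $\|M_R^k\mathbf 1\|\le(1+C\eta)^k\|M_x^k\mathbf 1\|$. Hence $\operatorname{spr}(M_R)\le1$. ∎

The next bound is a spectral version of the Følner couple method of Coulhon et al. (2001).

**Lemma 2.3.** *For all $2\le p<q$ we have $u_{2n}\ge\exp\{-Cn^{1/3}\}$.*

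*Proof.* Let $f\ge0$ be a finitely supported function on $G$. Let $\chi_i\ge0$ satisfy $\sum_i\chi_i^2=1$, and suppose that $\sum_i(\chi_i(\gamma)-\chi_i(\gamma'))^2\le\varepsilon$ for adjacent $\gamma,\gamma'$ in the support of $f$. Then
$$\sum_i\langle\mathsf A\chi_if,\chi_if\rangle\ge\langle\mathsf Af,f\rangle-2\varepsilon\|f\|_2^2.$$
So some $\chi_if$ has a Rayleigh quotient at most $2\varepsilon$ below that of $f$. We start with an $f$ whose quotient is at least $\lambda-k^{-2}$, and apply this twice.

First fix an end of the Bass–Serre tree. For a vertex $v$, put $\chi_v(\gamma)=\sqrt{2/k}\sin(\pi j/k)$ if $v$ lies at distance $j\le k$ along the ray from $\gamma\langle a\rangle$ to that end, and $\chi_v(\gamma)=0$ otherwise. Here $\varepsilon\le Ck^{-2}$. After a left translation, we obtain a function supported above the ball of radius $k$ around the base vertex.

Next let $G$ act on $\mathbb R$ by $a(y)=y+1$ and $t(y)=\Delta y$, and put $\xi(\gamma)=\gamma(0)$. Above this ball, $\xi$ changes by at most $\Delta^k$ along an edge. On each coset $\gamma\langle a\rangle$ its values form a progression with step at least $\Delta^{-k}$. Take $\chi_i=\psi(\xi/(k\Delta^k)-i)$, where $\psi(y)=\cos(\pi y/2)1_{\{|y|\le1\}}$.

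We obtain a unit vector $f\ge0$, supported on at most $e^{Ck}$ points, with $\langle\mathsf Af,f\rangle\ge\lambda-Ck^{-2}$. All entries of $\mathsf A^{2n}$ are at most $W_{2n}$. For large $k$, Jensen's inequality therefore gives
$$(\lambda-Ck^{-2})^{2n}\le\langle\mathsf A^{2n}f,f\rangle\le W_{2n}\|f\|_1^2\le W_{2n}e^{Ck}.$$
Take $k=\lceil n^{1/3}\rceil$. ∎

We can now state our main result.

**Theorem 2.4.**

1. *For every $K>1$ there is $p_0(K)$ with the following property. If $p\ge p_0(K)$, $p<q\le Kp$ and $p\nmid q$, then there is $C=C(p,q)\in(0,\infty)$ such that*
$$W_n\sim C\lambda^nn^{-3/2}.$$
*Here $n\to\infty$ through all integers if $p+q$ is odd, and through even integers if $p+q$ is even.*

2. *If $2\le p<q$ and $p\mid q$, then for all large even $n$,*
$$\lambda^n\exp\{-Cn^{1/3}\}\le W_n\le\lambda^n\exp\{-cn^{1/3}\}.$$
*The upper bound also holds for large odd $n$.*

3. *If $(p,q)=(2,3)$, then $W_n=O(\lambda^nn^{-k})$ for every $k$.*

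**Remark 2.5.** Since $K$ is arbitrary, regime (1) covers a set of pairs $p<q$ of natural density one. For each $K$, regimes (1) and (2) together cover all but finitely many pairs with $2\le p<q\le Kp$. Regime (3) shows that the condition $p\ge p_0$ cannot be dropped: $BS(2,3)$ behaves differently from $BS(p,p+1)$ with $p$ large.

We do not compute $p_0(K)$ or classify the remaining pairs. For $BS(2,3)$ we do not prove that the lower bound of Lemma 2.3 is sharp.

## 3. Superpolynomial corrections

Throughout this section $x=R$ and $M=M_R$, unless stated otherwise. Put
$$V_k=\sum_{j<k}\|M^j\|,\qquad Z_k=\sum_r\int_{\mathbb T}(M^k\mathbf 1)_r\,d\theta .$$

**Lemma 3.1.** *For all $n,k\ge1$ we have $u_n\le C\exp\{-cn/V_k^2\}+CZ_k$.*

*Proof.* We separate the trivial words according to their depth. Put $w^{(k)}=\Psi_R^k(0)$. Since $\Psi_R$ has nonnegative coefficients, $w-w^{(k)}\preceq M(w-w^{(k-1)})$, and so $w-w^{(k)}\preceq M^kw$. In the same way, the trivial words of depth greater than $k$ have total weight at $x=R$ at most
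$$\int_{\mathbb T}R^2g^2\big(S_p(M^kw)_q+S_q(M^kw)_p\big)\,d\theta\le CZ_k.$$

For the other words, let $\eta_j=\Psi_{R+\varepsilon}^j(w)-w\succeq0$. As long as $\varepsilon$ and $\|\eta_j\|$ are small,
$$\eta_{j+1}=M\eta_j+O(\varepsilon+\|\eta_j\|^2).$$
If $j\le k$ and $\|\eta_i\|\le\sqrt\varepsilon$ for all $i<j$, then $\|\eta_j\|\le CV_k\varepsilon$. Choose $\varepsilon=c/V_k^2$ with $c$ small. By induction, $\|\eta_k\|\le\sqrt\varepsilon$.

Since $\Psi_{R+\varepsilon}^k(0)\preceq w+\eta_k$, the generating function of trivial words of depth at most $k$ is bounded by $C$ at $R+\varepsilon$. So there are at most $C(R+\varepsilon)^{-n}$ such words of length $n$. ∎

**Lemma 3.2.** *If $p\mid q$, then $\|M^k\|\le C$ and $Z_k\le Ce^{-ck}$.*

*Proof.* Now $\Delta\ge2$ is an integer. Put
$$\alpha=x^2E_ph_p^2,\qquad\beta_p=\kappa^2B_p,\qquad\beta_q=\kappa^{-2}B_q.$$
Divide the $q$-component by $\kappa^2$, which is bounded above and away from zero. By (2.1) and (2.3), this conjugates $M$ to
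$$(\widetilde Mf)_p=\alpha\,S_\Delta f_p+\beta_pf_q,\qquad(\widetilde Mf)_q=E_\Delta(\alpha f_q)+\beta_qf_p.$$
Thus $(\widetilde M^k\mathbf 1)_r(\theta)$ is the total weight of the $k$-step paths from $(\theta,r)$ that use the following moves:

- *up*: $(\theta,p)\to(\Delta\theta,p)$, with weight $\alpha(\theta)$;
- *down*: $(\theta,q)\to(\varphi,q)$, where $\Delta\varphi=\theta$, with weight $\alpha(\varphi)/\Delta$;
- *turn*: $(\theta,r)\to(\theta,\bar r)$, with weight $\beta_r(\theta)$.

The height of a path is the number of up moves minus the number of down moves. A path that returns to its initial height without having exceeded it returns to its initial point $\theta$.

Give every move an additional weight $s$. Let $F_s(\theta)$ be the total weight of paths from $(\theta,p)$ stopped on first reaching height one. They end at $(\Delta\theta,p)$. Let $D_s(\theta)$ be the total weight of paths from $(\theta,q)$ stopped on first having height zero and type $p$. Then
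$$F_s=\frac{s\alpha}{1-s\beta_pD_s},\qquad D_s=s\beta_q+sE_\Delta(\alpha D_sF_s), \tag{3.1}$$
and $D_s$ is the minimal nonnegative solution. The coefficients of $s^n$ in $F_s$ and in $\kappa^2D_s$ are sums of products of blocks of $M$ applied to the constant $1$. So they have nonnegative Fourier coefficients.

For $x<R$ we have $\sum_jF_1(0)^j\le\sum_k(\widetilde M^k\mathbf 1)_p(0)<\infty$. By Fatou's lemma, $F_1(0)\le1$ at $x=R$. As $\beta_p(0)>0$, the value $D_1(0)$ is finite. Hence $F_1$ and $D_1$ are continuous, with $0<F_1\le1$. Since $F_1[1]\ge\alpha[1]>0$, we get the strict inequality
$$E_\Delta F_1^2\le E_\Delta F_1\le\sum_mF_1[\Delta m]<F_1(0)\le1. \tag{3.2}$$

Substitute the first equation of (3.1) into the second. At $s=1$, the derivative of the resulting right-hand side with respect to $D$ is $f\mapsto E_\Delta(F_1^2f)$. By (3.2) this is a strict contraction in the uniform norm. Therefore, for a small constant $\eta>0$ and $s>1$ close enough to one, $D_1+\eta$ is a supersolution. Fix such $\eta$ and $s$, with $\eta$ and $s-1$ so small that $D_s\le D_1+\eta$ implies that $F_s$ is bounded and
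$$E_\Delta F_s\le\vartheta<1.$$

Let $U(\theta)$ be the total weight of the paths from $(\theta,q)$ whose height is never positive. Cutting at the last visit to height zero gives
$$s\alpha U=F_s\big(1+D_s+E_\Delta(s\alpha U)\big),$$
and $U$ is the minimal nonnegative solution. Iterating from zero and using $E_\Delta F_s\le\vartheta$ shows that $U$ is bounded. The corresponding weight from $(\theta,p)$ is $1+s\beta_pU$, which is also bounded. In particular, without the factors $s$, the paths of length $n$ whose height is never positive have weight at most $Cs^{-n}$.

Now cut an arbitrary path from $(\theta,p)$ at the first time it attains its maximal height. This gives
$$\sum_ks^k\int_{\mathbb T}(\widetilde M^k\mathbf 1)_p\,d\theta\le C\sum_{j\ge0}\int_{\mathbb T}\prod_{i<j}F_s(\Delta^i\theta)\,d\theta\le C\sum_{j\ge0}\vartheta^j<\infty.$$
Let $v_n$ be the coefficient of $z^n$ in $\sum_jF_z(0)^j$. Since $F_1(0)\le1$, this is a possibly defective renewal sequence, so $v_n\le1$. The same cut gives
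$$(\widetilde M^k\mathbf 1)_p(\theta)\le C\sum_{n\le k}v_ns^{-(k-n)}\le C.$$
A path from $(\theta,q)$ either never has positive height, or begins with a path counted by $D_s$. So both estimates hold for the $q$-component too. Lemma 2.1 finishes the proof. ∎

*Proof of Theorem 2.4(2).* By Lemmas 3.1 and 3.2, $u_n\le Ce^{-cn/k^2}+Ce^{-ck}$. Take $k=\lceil n^{1/3}\rceil$. The lower bound is Lemma 2.3. ∎

**Lemma 3.3.** *If $(p,q)=(2,3)$, then the spectral radius of $M$ on $L^2(\mathbb T)^2$ is less than one.*

*Proof.* In the Fourier basis, the diagonal block of type $r$ has the nonnegative kernel $x^2h_r^2[rm'-\bar rm]$. This kernel is invariant under $(m,m')\mapsto(m+r,m'+\bar r)$. Apply the Schur test with periodic test functions. It bounds the norm of the block by the norm of the matrix, indexed by $m\bmod r$ and $m'\bmod\bar r$, whose entries are
$$\sum_{j\equiv rm'-\bar rm\ (\mathrm{mod}\ 6)}x^2h_r^2[j].$$
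After finite Fourier transforms in both indices, and possibly a transposition, this matrix becomes $6^{-1/2}\big(x^2h_r^2(i/2+j/3)\big)_{i,j}$.

By (2.2) and $h_r\le g$, the values of $xh_r$ at $1/2$, $\pm1/3$ and $\pm1/6$ are at most $1/4$, $1/3$ and $1$, respectively. So each diagonal block has norm at most $6^{-1/2}N(\sigma)$, where
$$N(\sigma)=\left\|\begin{pmatrix}\sigma&1/9&1/9\\1/16&1&1\end{pmatrix}\right\|=\left\|\begin{pmatrix}\sigma&\sqrt2/9\\1/16&\sqrt2\end{pmatrix}\right\|.$$
Direct calculation gives
$$2N(\tfrac32)=\sqrt{(\tfrac32+\sqrt2)^2+(\tfrac{\sqrt2}9-\tfrac1{16})^2}+\sqrt{(\tfrac32-\sqrt2)^2+(\tfrac{\sqrt2}9+\tfrac1{16})^2}<2.916+0.236.$$
Hence $N(\sigma)\le1.58+(\sigma-3/2)^+$.

The off-diagonal blocks have norms
$$B_2(0)=\tfrac14x^2\kappa(0)^2\big(g(0)-g(\tfrac12)\big)^2\le\tfrac14\sigma,\qquad B_3(0)=\tfrac29x^2\kappa(0)^2\big(g(0)-g(\tfrac13)\big)^2\le\tfrac29\sigma.$$
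Put $B=\sqrt{6B_2(0)B_3(0)}$. The spectral radius on $L^2$ is at most $6^{-1/2}(N(\sigma)+B)$.

If $\sigma\le3/2$, then $B\le\sigma/\sqrt3\le\sqrt3/2$. If $\sigma\ge3/2$, then (2.6) gives $\sigma\le2$ and $B\le\sqrt{(2-\sigma)(3-\sigma)}$. The function $\sigma+\sqrt{(2-\sigma)(3-\sigma)}$ is decreasing on $[0,2]$, so $\sigma-3/2+B\le\sqrt3/2$. In both cases,
$$N(\sigma)+B\le1.58+\sqrt3/2<2.447<\sqrt6.\qquad∎$$

*Proof of Theorem 2.4(3).* Lemma 3.3 gives $Z_k\le Ce^{-ck}$, and Lemma 2.2 gives $V_k=e^{o(k)}$. For fixed $L$, take $k=\lceil L\log n\rceil$ in Lemma 3.1. Then $u_n\le C\exp\{-n^{1-o(1)}\}+Cn^{-cL}$, where $c$ does not depend on $L$. ∎

## 4. The exponent 3/2

Assume that $p<q\le Kp$, that $p\nmid q$, and that $p$ is large in terms of $K$. Put $d=\gcd(p,q)$ and $p'=p/d\ge2$. Until the final proof of this section, all constants depend only on $K$, and $x\in[1/5,R)$.

We regard the entries of $M$ as weights of steps between *states* $(m,r)$, with *label* $m\in\mathbb Z$ and *type* $r\in\{p,q\}$. By (2.3), there are two kinds of steps.

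- A *straight step* $(m,r)\to(m',r)$ has weight $x^2h_r^2[rm'-\bar rm]$ and *noise* $m'-m\bar r/r$. It changes the *level* by $+1$ if $r=p$, and by $-1$ if $r=q$.
- A *turn* $(m,\bar r)\to(m',r)$ has weight $B_r[m'-m]$ and noise $m'-m$. It leaves the level unchanged.

Paths start at level zero. Their levels depend only on the sequence of types. By (2.4), a set of paths defined by a condition on types and levels therefore has its largest total weight when the initial label is zero.

Let $O=\{(0,p),(0,q)\}$. An *excursion* is a path of positive length that starts in $O$ and never returns to $O$. For an integer interval $I\ni0$, a *boundary path* for $I$ has all its levels in $I$, and ends at the upper endpoint with type $p$ or at the lower endpoint with type $q$. A path stopped on leaving $I$ is a boundary path followed by one straight step.

Let $\mathcal E$ be the total weight of all excursions. Let $J_n$ be the total weight of the excursions that are boundary paths for $(-\infty,n-1]$, plus the same quantity for $[1-n,\infty)$. Put
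$$\Theta=\mathcal E+\sum_{n\ge1}nJ_n.$$

Write $\langle m\rangle=1+\log(1+|m|)$ and $\|f\|_k=\sum|f[m]|\langle m\rangle^k$. These are algebra norms. For them, $E_r$ has norm at most one and $S_r$ has norm at most $(1+\log r)^k$. Let $f^\circ$ denote $f$ with its constant terms removed. Set $\delta=e^{-\sqrt p}$ and $\delta_1=\delta^{9/10}$.

We use a continuity argument of the kind familiar from the lace expansion; see Slade (2006). The hypothesis to be improved is
$$\|w^\circ\|_{20}\le\delta,\qquad\Theta\le\sqrt\delta. \tag{4.1}$$

**Lemma 4.1.** *Suppose that $\|w^\circ\|_{20}\le\delta$. Then $g$, $h_r$ and $B_r$ have $\|\cdot\|_{20}$-norm at most $C$. There are numbers $\ell,\ell'\in[c,C]$ and $\beta_0\le1-c$ such that the following hold.*

1. *Within $O$, straight steps have weight $\ell+O(\delta_1)$ and turns have weight $\ell'+O(\delta_1)$.*
2. *The steps from $O$ to labels $m\ne0$, counted with the additional factor $\langle m\rangle^{20}$, have total weight $O(\delta_1)$.*
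3. *If $m\bar r/r\notin\mathbb Z$, the straight steps from $(m,r)$ have total weight at most $\ell\beta_0^d+O(\delta_1)$.*

*Proof.* Put $\nu=1-x^2(w_p[0]+w_q[0])\in(2x,1]$. We first show that $x/\nu\le1/2-c$.

Fix $L<p$. Consider local words that begin with $a$ and then stay in $(0,L)$, using only $a^{\pm1}$ and letters of displacement zero. They are all counted by $h_p$. Hence, for $0<j<L$, the coefficient $h_p[j]$ is at least $x$ times the Green function from $1$ to $j$ in $(0,L)$ of nearest-neighbor steps with weight $x/\nu$. This Green function tends to $2(L-j)/L$ as $x/\nu\uparrow1/2$. On the other hand, $x^2\sum_jh_p[j]^2$ is a diagonal entry of $M$, so it is less than one. Taking $L$ to be a large absolute constant proves the claim.

It follows that $g_0=(\nu-2x\cos2\pi\theta)^{-1}$ has coefficients $\gamma\zeta^{|j|}$, with $\zeta\in[c,1-c]$ and $\gamma\le C$. Put $\kappa_0=1-x^2w_p[0]w_q[0]$. By (2.1), in the norm $\|\cdot\|_{20}$,
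$$g=g_0+O(\delta_1),\qquad h_r=\kappa_0g_0+O(\delta_1).$$
Since $h_r[0]\ge1$, we have $\kappa_0\gamma\ge1/2$. Let $\ell=(x\kappa_0\gamma)^2(1+\zeta^2)/(1-\zeta^2)$. Then
$$(x\kappa_0g_0)^2[j]=\ell\zeta^{|j|}\Big(1+|j|\frac{1-\zeta^2}{1+\zeta^2}\Big)\le\ell\beta_0^{|j|},\qquad\beta_0=\frac{2\zeta}{1+\zeta^2}.$$
Consequently $x^2E_rh_r^2=\ell+O(\delta_1)$. Also $B_r=x^2E_rh_r^2-x^2w_r^2=\ell'+O(\delta_1)$, where $\ell'=\ell-(x\kappa_0\gamma)^2\ge c$. This proves (1) and (2).

In (3), the numbers $rm'-\bar rm$ are nonzero multiples of $d$, and they form one residue class modulo $r$. At most one of them has absolute value less than $r/2$. So their total contribution is at most $\ell\beta_0^d+O(\delta_1)$. ∎

**Lemma 4.2.** *Assume (4.1), and let $I\ni0$ be an interval.*

1. *From a given state of $O$, the boundary paths for $I$ that end in $O$ have total weight at most $(1+C\sqrt\delta)/\ell$. The other boundary paths have total weight at most $C\sqrt\delta$.*
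2. *From any state, the boundary paths for $I$, and the paths stopped on leaving $I$, have total weight at most $C$. The paths staying in $I$ have total weight at most $C|I|^2$.*

*Proof.* Call a path from $O$ to its first return to $O$ a *cycle*. By Lemma 4.1 and $\mathcal E\le\sqrt\delta$, the matrix of total cycle weights is
$$\Pi=\begin{pmatrix}\ell&\ell'\\\ell'&\ell\end{pmatrix}+O(\sqrt\delta).$$
By Lemma 2.2, $\operatorname{spr}(\Pi)<1$. The two entries of its right Perron vector have ratio $1+O(\sqrt\delta)$. Conjugating by this vector makes the sequence of cycles a possibly killed Markov chain. Weights of paths from $O$ to $O$ equal probabilities for this chain up to a factor $1+O(\sqrt\delta)$.

Let $\Gamma(y)$ be the weight of paths from $O$ to $O$ that stay in $I$ and end at level $y$. We claim that
$$\Gamma(y)\le C(n+1)\quad\text{if $y$ is at distance $n$ from an endpoint of $I$.} \tag{4.2}$$

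Observed at successive visits to $(0,r)$, the level is a possibly defective random walk. One of the steps $\pm1$ has probability at least $c$. It suffices to bound the expected number of visits to $y$, starting from $y$, before this walk leaves the half-line with the given endpoint. This is the classical Wiener–Hopf bound; see Spitzer (1976, §19). We recall the argument.

Cut a loop at its first visit to the point nearest the endpoint. There are $n+1$ choices for that point. The first piece is a first passage path, so it has total probability at most one. After time reversal, the second piece counts weak ladder epochs of a prescribed height. Their expected number is at most $1/(1-z)$, where $z$ is the probability that the first weak ladder height is zero. By time reversal, $z$ is the same for ascending and descending ladders, so $z\le1-c$. This proves (4.2).

Extend each boundary path ending in $O$ by the straight step within $O$. The resulting sequences of cycles leave $I$ for the first time at their last step, so they are disjoint events for the chain. This gives the first bound in (1). Cut any other boundary path at its last visit to $O$. By (4.2), these paths have weight at most $C\sum nJ_n\le C\sqrt\delta$.

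The paths from $O$ staying in $I$ have weight at most $(1+\mathcal E)\sum_y\Gamma(y)\le C|I|^2$. Part (2) now follows from (2.4) and $\|M\|\le C$. ∎

For $m\ne0$, define the interval
$$I(m)=\{j\in\mathbb Z:m\Delta^j\in\mathbb Z\}.$$
It is finite because $p\nmid q$. More precisely,
$$|I(m)|\le1+\frac{\log|m|}{\log p'}. \tag{4.3}$$
A *stretch* from $(m,r)$ is a path stopped on leaving $I(m)$.

**Lemma 4.3.** *Assume (4.1). The stretches from any state outside $O$ have total weight at most $\beta:=\beta_0^d+C\sqrt\delta$.*

*Proof.* Remove the last step, and subtract $m\Delta^j$ from every label at level $j$. This is a weight-preserving bijection onto the boundary paths for $I(m)$ from $(0,r)$.

If the new path ends in $O$, the original label before the last step is $m\Delta^j$, with $j$ the relevant endpoint of $I(m)$. Lemma 4.1(3) then applies to the last step. Otherwise the last step has total weight at most $C$. Now use Lemma 4.2(1). ∎

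The next lemma converts this loss per stretch into polynomial decay in the level.

**Lemma 4.4.** *Assume (4.1), and let $m\ne0$. Consider the paths from $(m,r)$ that are stopped on first reaching level $n$ or $-n$, and avoid $O$ before their last state.*

1. *For $Y\ge1$, those with $|m|+\sum|\mathrm{noise}|\le e^Y$ have total weight at most $C(Y/n)^{800}$.*
2. *All of them together have total weight $P_n(m)\le C\langle m\rangle^6n^{-3}$.*

*Moreover, the paths from $(m,r)$ that avoid $O$ have total weight at most $C\langle m\rangle^6$.*

*Proof.* Put $\tau=1+\log\Delta/\log p'$. If $d\ge\sqrt p$, then $\beta$ is arbitrarily small for large $p$, while $\tau\le1+\log_2K$. If $d<\sqrt p$, then $p'>\sqrt p$, so $\tau$ is arbitrarily close to one, while $\beta\le1-c$. In both cases, for large $p$,
$$\beta\le1-c,\qquad\beta^{1/2}\tau^{800}\le1. \tag{4.4}$$

Cut a path as in (1) into successive stretches, the last possibly incomplete. Let $\varrho_i$ be the diameter of the set of levels visited in the first $i$ stretches. The label at the start of the next stretch has absolute value at most $e^Y\Delta^{\varrho_i}$. By (4.3),
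$$\varrho_{i+1}\le\varrho_i+1+\frac{Y+\varrho_i\log\Delta}{\log p'}\le\tau\varrho_i+3Y.$$
Hence $\varrho_i\le3Yi\tau^i$.

Let $j\ge0$ be minimal with $n\le3Y(j+1)\tau^{j+1}$. The path contains at least $j$ complete stretches. By Lemmas 4.3 and 4.2(2), the total weight is at most $C\beta^j$. By (4.4),
$$\beta^j\le\beta^{j/2}\tau^{-800j}\le C\big((j+1)\tau^{j+1}\big)^{-800}\le C(Y/n)^{800}.$$
This proves (1).

For (2), Lemma 4.2(2) allows us to assume $n\ge\langle m\rangle^2$. Take $Y=\sqrt n$, so that $|m|\le e^{Y-1}$. A path not covered by (1) satisfies
$$\sum\min(1,|\mathrm{noise}|e^{-Y})\ge\tfrac12.$$
By Lemma 4.1, the steps from any state, counted with the factor $\min(1,|\mathrm{noise}|e^{-Y})$, have weight at most $CY^{-20}$. Mark one step. By Lemma 4.2(2), the part before it contributes at most $Cn^2$, and the part after it at most $C$. Thus $P_n(m)\le Cn^{-400}+Cn^{-8}$, which gives (2).

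Finally, group the paths avoiding $O$ according to whether their maximal absolute level is zero or lies in $[n,2n)$, for $n=1,2,4,\dots$. Their total weight is at most $C+C\sum_nn^2P_n(m)\le C\langle m\rangle^6$, the sum being over these dyadic $n$. ∎

**Lemma 4.5.** *Assume (4.1). Then $\Theta\le C\delta_1$ and $\|w^\circ\|_{20}\le C\delta^{13/10}$.*

*Proof.* The first step of an excursion is controlled by Lemma 4.1(2). Lemma 4.4 then gives $\mathcal E\le C\delta_1$.

For $n\ge3$, the rest of an excursion counted by $J_n$ moves at least $n-2$ levels, and then continues as a boundary path. Lemmas 4.4(2) and 4.2(2) give $J_n\le C\delta_1n^{-3}$. For $n\le2$ use $J_n\le2\mathcal E$. This proves the bound on $\Theta$.

To bound $w$, fix $L\ge0$ and write $w=w^\le+w^>$, where $w^\le$ contains the coefficients with $|m|\le L$. Let $\chi$ be the projection onto $|m|>L$. Put
$$\overline M=D\Psi_x(w^\le)\preceq M,\qquad Q=D^2\Psi_x(w)(w^>,w^>).$$
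Taylor's formula and positivity give $w^>\preceq\chi(\overline Mw^>+\Psi_x(w^\le)+Q)$. Since $\operatorname{spr}(M)<1$, iteration yields
$$w^>\preceq\sum_{k\ge0}(\chi\overline M)^k\chi\Psi_x(w^\le)+\sum_{k\ge0}(\chi\overline M)^k\chi Q. \tag{4.5}$$
Both sums count paths that avoid $O$.

The words counted by $h_r$ are among those counted by $g$. Therefore
$$Q_r\preceq2E_r\big(g^3(x^2S_pw_q^>+x^2S_qw_p^>)^2\big).$$
By Lemma 4.4, the second sum in (4.5) has norm at most
$$C\|Q\|_6\le C(\log p)^{12}\|w^>\|_6^2. \tag{4.6}$$

First take $L=0$. Then $\Psi_x(w^\le)_r\preceq E_rg_0$, whose nonconstant part has $\|\cdot\|_6$-norm at most $Ce^{-cp}$. Lemma 4.4 and (4.6) give
$$\|w^\circ\|\le C\delta^{9/5}. \tag{4.7}$$

Next let $X$ be large, and take $Y=X^{3/4}$ and $L=e^Y$. Then $\|w^>\|_6\le\delta Y^{-14}$, so (4.6) is at most $C\delta^{9/5}X^{-21}$. We estimate the part of the first sum in (4.5) with final label $|m|>e^X$.

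The letters used in $g(x,w^\le)$ have displacement at most $qe^Y$. Thus $\sum_j|j|\,g(x,w^\le)[j]\le Cqe^Y$. The operator $E_r$ divides displacements by $r\ge q/K$. Hence the initial label $m_0$ under $\Psi_x(w^\le)$ has absolute first moment at most $Ce^Y$. The same holds for the noise of an $\overline M$-step from any state.

Group the paths by their maximal absolute level, which lies in $[n,2n)$ with $n$ dyadic; level zero is included in the group $n=1$. Put $Y_n=2Y+\sqrt n$. There are two cases.

- Suppose that $|m_0|+\sum|\mathrm{noise}|>e^{Y_n}$. By Markov's inequality and Lemma 4.2(2), applied before and after a marked step, these paths have weight at most $Cn^4e^{Y-Y_n}$. The sum over $n$ is at most $Ce^{-Y}$.
- Otherwise the final label is at most $e^{Y_n}\Delta^{4n}$ in absolute value. If it exceeds $e^X$, then $n\ge cX$, and so $Y_n\le Cn^{3/4}$. Since $\|\Psi_x(w^\le)\|\le\|w\|\le C$, Lemmas 4.4(1) and 4.2(2) bound the weight by $C(Y_n/n)^{800}n^2\le Cn^{-198}$.

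Altogether, for all $X$ larger than a constant,
$$\sum_r\sum_{|m|>e^X}w_r[m]\le CX^{-198}+C\delta^{9/5}X^{-21}. \tag{4.8}$$
Put $X_0=\delta^{-1/40}$. Use (4.7) for $|m|\le e^{X_0}$, and use (4.8) at $X=2^iX_0$ for the remaining terms. This gives
$$\|w^\circ\|_{20}\le CX_0^{20}\delta^{9/5}+CX_0^{-178}+C\delta^{9/5}\le C\delta^{13/10}.\qquad∎$$

**Proposition 4.6.** *For $p\ge p_0(K)$, the total weight of excursions is finite at $x=R$.*

*Proof.* A word of length $n$ with value $a^m$ has $|m|\le n\Delta^n$, by the affine action used in Lemma 2.3. So $\|w^\circ\|_{20}$ is finite and continuous for $x<R$. So is $\Theta$, because $\|M_x^k\|$ decays exponentially in $k$, locally uniformly in $x<R$.

By Britton's lemma, a word with value $a^{rm}$, where $m\ne0$ and $r\in\{p,q\}$, has length at least $p$. Hence at $x=1/5$,
$$\|w^\circ\|_{20}\le\sum_{n\ge p}(4/5)^n(Cn)^{20}\le\delta.$$
At this point (2.5) gives $\sum_k\|M^k\|\le C$, and submultiplicativity gives $\|M^k\|\le Ce^{-ck}$. Lemma 4.1(2) then yields $\Theta\le C\delta_1$. So (4.1) holds at $x=1/5$.

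For large $p$, Lemma 4.5 improves both inequalities in (4.1) by a factor of two wherever they hold. By continuity, (4.1) holds throughout $[1/5,R)$. Monotone convergence gives $\mathcal E\le\sqrt\delta$ at $R$. ∎

*Proof of Theorem 2.4(1).* Constants may now depend on $p$ and $q$. Put $M=M_R$.

*Step 1: invariant vectors.* The cycle matrix $\Pi$ at $R$ has positive entries. By monotone convergence, $\operatorname{spr}(\Pi)\le1$. Interpreting cycles as a Markov chain as before, we see that the $k$-step paths from $O$ to $O$ have bounded weight. Cutting at the last visit to $O$, and using Proposition 4.6 and Lemma 2.1, gives
$$\sup_k\|M^k\|<\infty.$$
If $\operatorname{spr}(\Pi)<1$, the same cut would give $\sum\|M^k\|<\infty$, contrary to Lemma 2.2. So $\operatorname{spr}(\Pi)=1$.

Let $\pi_r\in\mathscr A^2$ be $e_{0,r}$ plus the endpoint distribution of the weighted excursions from $(0,r)$. Let $(z_p,z_q)$ be a positive left Perron vector of $\Pi$. Then $\pi=z_p\pi_p+z_q\pi_q$ satisfies $M\pi=\pi$. Normalize it so that $\|\pi\|=1$.

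Every $f\in\mathscr A^2$ with $f\succeq0$ and $Mf=f$ is a multiple of $\pi$. Indeed, iteration gives $f\succeq\sum_rf_r[0]\pi_r$. So the row vector $(f_r[0])$ dominates its product with $\Pi$, and is therefore a multiple of $(z_r)$. The difference $f-\sum_rf_r[0]\pi_r$ is then nonnegative, invariant, and zero on $O$. It vanishes because every state leads to $O$ in one step.

Let $H$ be a weak-$*$ limit point of the Cesàro means of the functionals $f\mapsto\sum_r(M^kf)_r(0)$. Then $H$ is bounded and nonnegative, $HM=H$, and $H(\pi)=1$. By (2.4), $H(\mathbf 1)>0$.

*Step 2: the singularity.* Marking a letter gives
$$(b_x)_r=E_r(2\cos(2\pi\theta)\,h_r^2)+\frac2x(M_xw)_r.$$
We have $2x\cos(2\pi\theta)h_r\preceq h_r$ and $x^2w_r\preceq x^2E_rh_r^2\preceq(M_x\mathbf 1)_r$. Hence $b_x\preceq C(M_x\mathbf 1+M_x^2\mathbf 1)$. By (2.5) and the cut at the last visit to $O$,
$$w'(x)\preceq C\sum_kM_x^k\mathbf 1\preceq C\|w'(x)\|\,\pi.$$
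Also $\|w'(x)\|\to\infty$ as $x\uparrow R$, by (2.5) and $\operatorname{spr}(M)=1$.

Put $\varepsilon=R-x$ and $y=w(R)-w(x)$. Integrating, we find that $0\preceq y\preceq C\|y\|\pi$ and $\varepsilon=o(\|y\|)$. Taylor's formula at $(R,w(R))$ reads
$$y=My+\varepsilon b_R-\tfrac12D^2\Psi_R(y,y)+O(\varepsilon\|y\|+\|y\|^3). \tag{4.9}$$
The vectors $y/\|y\|$ are dominated by $C\pi$, so they are relatively compact in $\mathscr A^2$. By (4.9), all their limit points are invariant under $M$. Thus $y/\|y\|\to\pi$.

Applying $H$ to (4.9) gives
$$\varepsilon H(b_R)\sim\tfrac12H\big(D^2\Psi_R(\pi,\pi)\big)\|y\|^2.$$
Both coefficients are finite and positive, since $b_R$ and $D^2\Psi_R(\pi,\pi)$ dominate positive multiples of $\mathbf 1$. Hence $\|y\|\sim c\sqrt\varepsilon$. Expanding $W(x)=g(x,w(x))[0]$, we obtain a constant $c_1>0$ with
$$W(R)-W(x)\sim c_1\sqrt{R-x}. \tag{4.10}$$

*Step 3: the coefficients.* We use the monotonicity method of Gouëzel and Lalley (2013). By (4.10) and Karamata's theorem for monotone sequences (Feller, 1971, XIII.5),
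$$\sum_{j>n}u_j\sim c_2n^{-1/2}.$$
Let $\mu$ be the spectral measure of $\mathsf A/\lambda$ at the identity. Then $u_{2n}+u_{2n+1}=\int s^{2n}(1+s)\,\mu(ds)$ is non-increasing. The monotone density theorem gives $u_{2n}+u_{2n+1}\sim c_3n^{-3/2}$. If $p+q$ is even, then $u_{2n+1}=0$ and we are done.

If $p+q$ is odd, then $W_j>0$ for the odd length $j=p+q+2$ of the relator. The operator $\mathsf A^j-W_j$ is symmetric and has nonnegative entries. Its norm therefore equals the top of its spectrum, which is $\lambda^j-W_j$. It follows that $-1\notin\operatorname{supp}\mu$. Consequently,
$$u_{2n}-u_{2n+1}=\int s^{2n}(1-s)\,\mu(ds)=o(n^{-3/2}).$$
This gives the asserted asymptotics through all integers. ∎

## 5. The cogrowth series

A power series is *D-finite* if it satisfies a nonzero linear differential equation with polynomial coefficients. Elder et al. (2014) proved that the cogrowth series of $BS(p,p)$ has this property. The following consequence of Theorem 2.4 is obtained by the method that Garrabrant and Pak (2017) used for amenable linear groups.

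**Theorem 5.1.** *The cogrowth series of $BS(2,3)$, and that of $BS(p,q)$ with $2\le p<q$ and $p\mid q$, are not D-finite.*

*Proof.* By the theorems of Chudnovsky and Katz, a D-finite series with integer coefficients and positive radius of convergence satisfies a Fuchsian equation with rational exponents; see André (1989). If $W$ were D-finite, then just to the left of $R$ it would be a finite sum of terms
$$(R-x)^s\log^j(R-x)\,\phi(x),$$
with $s\in\mathbb Q$ and $\phi$ holomorphic at $R$.

By Theorem 2.4(2) and (3), every derivative of $W$ remains bounded as $x\uparrow R$. A sum of the above form with this property is holomorphic at $R$. This contradicts Pringsheim's theorem. ∎
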